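\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\St}{\,:\,}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\title{New Bounds for Strong Blocking Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m(k,q)$ be the smallest size of a strong blocking set in $\PG(k-1,q)$, which is also the length of the shortest $k$-dimensional minimal code over $\F_q$. For every $q$, we lower the best-known upper bound on $m(k,q)$ by a term of order $q\log_q k$. As a consequence, we gain a factor of order $\sqrt n$ on the size of linear trifferent codes and of binary intersecting codes of length $n$. In the opposite direction, we prove that $m(k,q)\ge (q-1+\sqrt q/250)(k-1)$ for $k>q^2$. The previous lower bounds in this range were smaller than $(q+2)k$.
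\end{abstract}

\maketitle

\section*{Introduction}

A set of points of $\PG(k-1,q)$ is a \emph{strong blocking set} if every hyperplane is generated by the points of the set lying on it. The notion goes back to \cite{DGMP}, where it serves to build saturating sets. By \cite{ABN1,TQLZ}, strong blocking sets are exactly the projective systems of \emph{minimal codes}. Over $\F_2$ these are the intersecting codes \cite{CL}, and over $\F_3$ they are the linear trifferent codes \cite{BDGP}. A central problem is to estimate the smallest size $m(k,q)$ of a strong blocking set when $q$ is fixed and $k$ grows.

The best-known upper bounds come from the union bound. For $q=2$ one takes random points \cite{CL,Miklos}, and for $q\geq 3$ one takes random lines. Improving on \cite{HN}, Alfarano, Borello and Neri \cite{ABN} obtained
\begin{equation}\label{eq:old}
m(k,q)\le \left\lceil \frac{2k}{\log_q\left(\frac{q^4}{q^3-q+1}\right)}\right\rceil\cdot(q+1)
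\end{equation}
for $k$ even, by means of outer strong blocking sets. Bishnoi, D'haeseleer, Gijswijt and Potukuchi \cite{BDGP} found the same bound independently. Later work has concentrated on explicit constructions \cite{ABDN,BK,GRSZ}, and \eqref{eq:old} is still the record for fixed $q\geq3$; see \cite{BK}. From below, $m(k,q)\ge(q+1)(k-1)$ was proved in \cite{ABNR}. The linear programming bound for codes improves this to $(q+\varepsilon(q)-o(1))k$, where $1.52<\varepsilon(q)\le\sqrt2+\frac12$; see \cite{BDGP,Scotti}.

In this paper we improve both bounds. For all $q\ge3$ and $k\ge2$ we show that
\begin{equation}\label{eq:new}
m(k,q)\le \left(\left\lceil \frac{2k-3-\log_q(k/500)}{\log_q\left(\frac{q^4}{q^3-q+1}\right)}\right\rceil+1\right)\cdot(q+1),
\end{equation}
and we obtain the corresponding improvement for $q=2$ (Theorem \ref{thm:upper}). The number of lines saved with respect to \eqref{eq:old} thus tends to infinity with $k$. We stop choosing random lines while a linear number of hyperplanes may still fail to be generated. We then prove that, with positive probability, these failures are linearly independent, so that one more line repairs all of them. This strategy is due to Sa\u{g}lam \cite{Saglam}, who used it to gain a linear factor over the Gilbert--Varshamov bound; see also \cite{YZ1}. His independence proof relies on Fourier estimates for Hamming balls, which we replace with estimates for flags on a random line.

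Our second result (Theorem \ref{thm:lower}) is that
\begin{equation}\label{eq:newlower}
m(k,q)\ge\left(q-1+\frac{\sqrt q}{250}\right)(k-1)\qquad\text{for } k>q^2 .
\end{equation}
For large $q$ this raises the coefficient of $k$, and it shows that no bound of the form $(q+O(1))k$ can hold. We work with eigenvalues of a Cayley graph, as in the proofs of the linear programming bound in \cite{FT,NS}. However, we look for a very negative eigenvalue, that is, for a hyperplane with too \emph{few} points. The principle that a graph without such an eigenvalue must have dense subgraphs is also the theme of \cite{JMTZ}.

We do not improve the coefficient of $k$ in the upper bound. In particular, it remains open where $m(k,q)/(qk)$ lies between $1$ and $2$ when $q$ and $k$ are large.

\bigskip
\paragraph{\textbf{Outline}} Section \ref{sec:prelim} collects the definitions and the known results that we use. Section \ref{sec:cayley} deals with the Cayley graph of a set of points, and Section \ref{sec:lines} with the behaviour of flags on a random line. These two sections are independent of each other. In Section \ref{sec:bounds} we deduce \eqref{eq:newlower} from the former and \eqref{eq:new} from the latter, and we give the application to trifferent and intersecting codes.

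\bigskip
\paragraph{\textbf{Notation}} We fix a prime power $q$ and an integer $k\ge2$, and we write $V=\F_q^k$ and $V^*$ for its dual. A point of $\PG(k-1,q)$ is identified with a vector representing it. Dimensions are always vector space dimensions. For a set of points $\mX$ and $f\in V^*$, we put $\rk(\mX)=\dim\langle\mX\rangle$ and $Z_\mX(f)=\{x\in\mX\St f(x)=0\}$. The support of a function $\varphi$ is denoted by $\supp\varphi$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Strong Blocking Sets}

\begin{definition}
A set $\mB\subseteq\PG(k-1,q)$ is a \textbf{strong blocking set} if $\rk(Z_\mB(f))=k-1$ for every nonzero $f\in V^*$.
\end{definition}

A linear code is \textbf{minimal} if the support of a nonzero codeword contains the supports of its scalar multiples and of no other codeword. The matrix whose columns are the points of a spanning set $\mB$ generates a minimal code if and only if $\mB$ is a strong blocking set \cite{ABN1,TQLZ}. We will need the following bounds, the first of which is a bound on the minimum distance of this code.

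\begin{theorem}[{\cite[Theorems 2.8 and 2.14]{ABNR}}]\label{thm:known}
Let $\mB$ be a strong blocking set in $\PG(k-1,q)$. Then at least $(q-1)(k-1)+1$ points of $\mB$ lie outside any given hyperplane, and $|\mB|\ge(q+1)(k-1)$.
\end{theorem}

\subsection{Flags}

\begin{definition}
A \textbf{flag} is a pair $\Phi=(\langle f\rangle,\langle f,g\rangle)$, where $f,g\in V^*$ are linearly independent. The space $\langle f,g\rangle$ is the \textbf{pencil} of $\Phi$. A set of points \textbf{separates} $\Phi$ if it contains a point $x$ with $f(x)=0$ and $g(x)\neq0$.
\end{definition}

This does not depend on the choice of $f$ and $g$. The number of flags is
\begin{equation}\label{eq:flags}
F=\frac{(q^k-1)(q^{k-1}-1)}{(q-1)^2}\le 4q^{2k-3}.
\end{equation}
The set $Z_\mB(f)$ fails to generate $\ker f$ exactly when some $g\notin\langle f\rangle$ vanishes on it. Hence $\mB$ is a strong blocking set if and only if it separates all flags.

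\begin{lemma}\label{lem:repair}
Let $W_1,\ldots,W_j$ be pencils whose sum is direct. There is a line which separates every flag having one of them as its pencil.
\end{lemma}

\begin{proof}
Choose a basis $f_i,g_i$ of each $W_i$. These $2j$ linear forms are independent, so there are $x,y\in V$ with $f_i(x)=g_i(y)=1$ and $f_i(y)=g_i(x)=0$ for all $i$. Independent forms $f,g\in W_i$ then remain independent on $\langle x,y\rangle$. Thus $g$ does not vanish at the point of this line where $f$ does.
\end{proof}

\section{The Cayley Graph of a Set of Points}\label{sec:cayley}

For $\mX\subseteq\PG(k-1,q)$, let $\Gamma(\mX)$ be the graph on $V$ in which $y$ is adjacent to $y+\lambda x$ for all $x\in\mX$ and $\lambda\in\F_q^*$. It is regular of degree $(q-1)|\mX|$. In this section we show that, if no subspace is too rich in points of $\mX$, then small subgraphs of $\Gamma(\mX)$ are sparse, and that this produces a very negative Rayleigh quotient.

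\subsection{Test Functions}

A \textbf{test function} is a map $\varphi:V\to\mathbb R$ with $\sum_y\varphi(y)^2=1$. Fix a nontrivial additive character $\chi$ of $\F_q$ and define
\[
R_x(\varphi)=\sum_{y\in V}\sum_{\lambda\in\F_q^*}\varphi(y)\varphi(y+\lambda x),\qquad
R_\mX(\varphi)=\sum_{x\in\mX}R_x(\varphi),\qquad
\nu_\varphi(f)=q^{-k}\Big|\sum_{y\in V}\varphi(y)\chi(f(y))\Big|^2 .
\]
By Parseval's identity $\nu_\varphi$ is a probability distribution on $V^*$, and we write $\E_\varphi$ for the expectation with respect to it. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:flat}
\nu_\varphi(f)\le q^{-k}|\supp\varphi|\qquad\text{for all } f\in V^*.
\end{equation}

\begin{lemma}\label{lem:test}
For every set of points $\mX$ and every test function $\varphi$, the following hold.
\begin{itemize}
\item[(a)] $R_\mX(\varphi)=q\,\E_\varphi|Z_\mX(f)|-|\mX|$.
\item[(b)] $\E_\varphi\rk(Z_\mX(f))\le\frac1{\ln2}\left(\frac{|\mX|}q+\ln|\supp\varphi|\right)$.
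\end{itemize}
\end{lemma}

\begin{proof}
(a) By orthogonality of characters, $\sum_y\varphi(y)\varphi(y+v)=\E_\varphi\chi(f(v))$ for all $v\in V$. Moreover, $\sum_{\lambda\ne0}\chi(\lambda f(x))$ equals $q-1$ if $f(x)=0$ and $-1$ otherwise.

(b) The set $Z_\mX(f)$ has at least $2^{\rk(Z_\mX(f))}$ independent subsets. A uniformly random $f$ vanishes on a given independent set of size $j$ with probability $q^{-j}$. Therefore, by Jensen's inequality and \eqref{eq:flat},
\[
2^{\E_\varphi\rk(Z_\mX(f))}\le\E_\varphi 2^{\rk(Z_\mX(f))}\le|\supp\varphi|\sum_j\binom{|\mX|}{j}q^{-j}\le|\supp\varphi|\,e^{|\mX|/q}.\qedhere
\]
\end{proof}

\subsection{Small Subgraphs}

Let $S\subseteq V$ be nonempty and let $Y$ be uniformly distributed on $S$. For a point $x$ put
\[
s_x=|S\cap(Y+\langle x\rangle)|,\qquad \eta_x=\E\log_q s_x .
\]
The average degree of the subgraph of $\Gamma(\mX)$ induced on $S$ is $\sum_{x\in\mX}\E(s_x-1)$. The next lemma is a form of Han's inequality.

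\begin{lemma}\label{lem:entropy}
If $|\mX'|\le L\rk(\mX')$ for every $\mX'\subseteq\mX$, then $\sum_{x\in\mX}\eta_x\le L\log_q|S|$.
\end{lemma}

\begin{proof}
Suppose first that $\mX$ is independent and $L=1$. Extend $\mX$ to a basis $x_1,\ldots,x_k$, and let $Y^{(1)},\ldots,Y^{(k)}$ be the coordinates of $Y$. With entropies in base $q$, we have
\[
\eta_{x_i}=H\big(Y^{(i)}\mid Y^{(l)},\,l\ne i\big)\le H\big(Y^{(i)}\mid Y^{(l)},\,l<i\big).
\]
By the chain rule, the sum of these numbers is at most $H(Y)=\log_q|S|$.

In general, list $\mX$ by decreasing $\eta_x$, and let $I$ consist of the points which are not in the span of their predecessors. For $t\ge0$ the set $\mX_t=\{x\in\mX\St\eta_x>t\}$ is an initial segment of the list, so $|\mX_t|\le L\rk(\mX_t)=L|I\cap\mX_t|$. Integrating over $t$ gives $\sum_{x\in\mX}\eta_x\le L\sum_{x\in I}\eta_x$, and $I$ is independent.
\end{proof}

\begin{definition}
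Let $0<\kappa\le q$. A set of points $\mX$ is $\kappa$-\textbf{sparse} if $|\mX|\le(q+\kappa)(k-1)$ and every proper subspace $U$ of $V$ contains at most $\min\{2\kappa\dim U,\ \kappa(k-1)\}$ points of $\mX$.
\end{definition}

\begin{proposition}\label{prop:small}
Let $\mX$ be $\kappa$-sparse and let $0<u\le(k-1)/2$. Every nonempty $S\subseteq V$ with $|S|\le q^u$ induces a subgraph of $\Gamma(\mX)$ of average degree at most
\[
\big(2\sqrt q\,(q+\kappa)+15q\kappa\big)u .
\]
\end{proposition}

\begin{proof}
We split $\E(s_x-1)$ according to whether $s_x\le\sqrt q$ or not. By concavity of the logarithm, $s-1\le2\sqrt q\log_qs$ for $1\le s\le\sqrt q$. Lemma \ref{lem:entropy} applies to $\mX$ with $L=q+\kappa$, so the values $s_x\le\sqrt q$ contribute at most $2\sqrt q\,(q+\kappa)u$ in total. Put
\[
\pi_x=\Pr[s_x>\sqrt q],\qquad a_x=\E\big[(s_x-1)\mathbf 1_{\{s_x>\sqrt q\}}\big].
\]
Then $\pi_x\le2\eta_x$ and $a_x\le q\pi_x$, and it remains to show that $\sum_{x\in\mX}a_x\le15q\kappa u$. Let $M=\lfloor(k-1)/(2u)\rfloor$, so that $M\ge(k-1)/(4u)$, and let $\mX_1=\{x\in\mX\St\pi_x>1/M\}$.

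If $I\subseteq\mX_1$ is independent, then $|I|/M\le2\sum_{x\in I}\eta_x\le2u$ by Lemma \ref{lem:entropy}. Hence $\rk(\mX_1)\le k-1$, and Lemma \ref{lem:entropy} applies to $\mX_1$ with $L=2\kappa$. This gives
\begin{equation}\label{eq:X1}
\sum_{x\in\mX_1}a_x\le2q\sum_{x\in\mX_1}\eta_x\le4q\kappa u .
\end{equation}

For the other points, take independent copies $Y_1,\ldots,Y_M$ of $Y$, and let $\mu$ be the distribution of $Y_1+\cdots+Y_M$. Fix $x\in\mX\setminus\mX_1$. The map $\rho\mapsto R_x(\sqrt\rho)$ on probability distributions is concave, because the geometric mean is concave, and it is invariant under translations. It takes the value $|T|-1$ when $\rho$ is uniform on a subset $T$ of a coset of $\langle x\rangle$. Let $T_i=S\cap(Y_i+\langle x\rangle)$. Given $T_1,\ldots,T_M$, the $Y_i$ are independent and uniform on the $T_i$. So, for each $i$, the conditional distribution of their sum is an average of translates of the uniform distribution on $T_i$. Applying concavity twice, and then keeping only the outcomes where exactly one $T_i$ has more than $\sqrt q$ elements, we get
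\[
R_x(\sqrt\mu)\ge\E\max_i(|T_i|-1)\ge Ma_x(1-\pi_x)^{M-1}\ge\frac{Ma_x}e .
\]
On the other hand, $|\supp\mu|\le q^{uM}\le q^{k-1}$, so $\nu_{\sqrt\mu}(0)\le1/q$ by \eqref{eq:flat}. Since $|Z_\mX(f)|\le\kappa(k-1)$ for $f\ne0$, Lemma \ref{lem:test}(a) yields $R_\mX(\sqrt\mu)\le q\kappa(k-1)$. All the terms $R_x(\sqrt\mu)$ are nonnegative, and therefore
\[
\sum_{x\in\mX\setminus\mX_1}a_x\le\frac{eq\kappa(k-1)}M\le4eq\kappa u\le11q\kappa u .
\]
Together with \eqref{eq:X1}, this proves the claim.
\end{proof}

\begin{proposition}\label{prop:negative}
Let $D=(q-1)|\mX|$ and let $r$ be an integer with $1\le r\le D/10$. Suppose that every nonempty set of at most $(3D/r)^r$ vertices of $\Gamma(\mX)$ induces a subgraph of average degree at most $\Delta$, where $\Delta\le D/10$. Then there is a test function $\varphi$ such that
\[
|\supp\varphi|\le(3D/r)^r\qquad\text{and}\qquad R_\mX(\varphi)\le\Delta-\tfrac12\sqrt{rD}.
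\]
\end{proposition}

\begin{proof}
Let $S_j$ be the ball of radius $j$ around $0$ in $\Gamma(\mX)$. Since $V$ is commutative,
\[
|S_r|\le\binom{D+r}r\le\left(\frac{e(D+r)}r\right)^r\le\left(\frac{3D}r\right)^r .
\]
So there is $0\le j<r$ with $|S_{j+1}|\le(3D/r)|S_j|$. Put $S=S_j$ and $T=S_{j+1}\setminus S_j$. All edges leaving $S$ end in $T$, and there are at least $(D-\Delta)|S|\ge0.9D|S|$ of them. In particular $T\neq\emptyset$. The test function $\varphi=\mathbf 1_S/\sqrt{2|S|}-\mathbf 1_T/\sqrt{2|T|}$ satisfies
\[
R_\mX(\varphi)\le\frac\Delta2+\frac\Delta2-\frac{0.9D|S|}{\sqrt{|S||T|}}\le\Delta-0.9D\sqrt{\frac r{3D}}\le\Delta-\frac12\sqrt{rD}.\qedhere
\]
\end{proof}

\section{Flags and Random Lines}\label{sec:lines}

Set $h=1$ if $q=2$, and $h=2$ if $q\ge3$. A \textbf{random block} is the set of points in the span of $h$ independent, uniformly random vectors $x_1,\ldots,x_h\in V$. It has at most $\theta$ points, where $\theta=1$ if $q=2$ and $\theta=q+1$ if $q\ge3$.

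For $f\in V^*$ write $\bar f=(f(x_1),\ldots,f(x_h))\in\F_q^h$. Linearly independent forms give independent, uniformly distributed vectors. The block fails to separate the flag $(\langle f\rangle,\langle f,g\rangle)$ if and only if $(\bar f,\bar g)$ belongs to
\[
\Omega=\{(a,b)\in\F_q^h\times\F_q^h\St b\in\langle a\rangle\},\qquad|\Omega|=q^{h+1}-q+1 .
\]
This happens with probability
\begin{equation}\label{eq:p}
p=\frac{|\Omega|}{q^{2h}}=\begin{cases}3/4&\text{if }q=2,\\ (q^3-q+1)/q^4&\text{if }q\ge3.\end{cases}
\end{equation}
Flags whose pencils are in direct sum behave independently. The next result controls a flag that depends on the others. The important point is that the exponent in (a) is larger than $1/2$.

\begin{proposition}\label{prop:conditional}
Let $\Phi_1,\ldots,\Phi_j$ be flags whose pencils form a direct sum $U=W_1\oplus\cdots\oplus W_j$, and let $\mE$ be the event that a random block separates none of them. Let $\Phi$ be a flag whose pencil $W$ is different from $W_1,\ldots,W_j$. Conditionally on $\mE$, the probability that the block does not separate $\Phi$ is
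\begin{itemize}
\item[(a)] at most $p^{4/7}$, if $\dim(W\cap U)=1$;
\item[(b)] at most $p^{1/6}$, if $W\subseteq U$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\Phi_i=(\langle f_i\rangle,\langle f_i,g_i\rangle)$ and $\Phi=(\langle f\rangle,\langle f,g\rangle)$, and put $z=q^h/|\Omega|$. All probabilities are conditional on $\mE$. Thus the pairs $(\bar f_i,\bar g_i)$ are independent and uniform on $\Omega$, and for $w\notin U$ the vector $\bar w$ is uniform and independent of them.

Let $v\in U$ have a nonzero component in $W_i$. Once the other pairs are fixed, any given value of $\bar v$ is attained by at most $q^h$ values of $(\bar f_i,\bar g_i)$. Hence
\begin{equation}\label{eq:atom}
\Pr[\bar v=a]\le z\qquad\text{for all }v\in U\setminus\{0\}\text{ and }a\in\F_q^h .
\end{equation}

(a) We show that the probability is at most
\[
p_1=z+(1-z)\frac{q-1}{q^h}.
\]
If $f\notin U$, we may choose $g\in U$. When $\bar g\ne0$, exactly $q-1$ values of $\bar f$ satisfy $\bar g\in\langle\bar f\rangle$, so the claim follows from \eqref{eq:atom}. If $f\in U$, then $g\notin U$. For $q\ge3$ the probability is then at most $1/q<z\le p_1$. For $q=2$ we have $z=2/3$, and by \eqref{eq:atom} the probability is $1-\frac12\Pr[\bar f=0]\le\frac56=p_1$.

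(b) We show that the probability is at most
\[
p_2=\begin{cases}17/18&\text{if }q=2,\\ 1-(1-1/q)^2(1-z)&\text{if }q\ge3.\end{cases}
\]
Let $q=2$. For $v\in U$, the number $\epsilon(v)=\E(-1)^{\bar v}$ is a product with one factor $\pm1/3$ for each nonzero component of $v$. As $W$ is none of the $W_i$, one of $f$, $g$, $f+g$ has at least two nonzero components. So the block separates $\Phi$ with probability
\[
\frac{1+\epsilon(f)-\epsilon(g)-\epsilon(f+g)}4\ge\frac14\left(1-\frac13-\frac13-\frac19\right)=\frac1{18}.
\]

Now let $q\ge3$. We can realize $(\bar f_i,\bar g_i)$ as $(a_i,\lambda_ia_i)$, where all the $a_i\in\F_q^2$ and $\lambda_i\in\F_q$ are independent, $\lambda_i$ is uniform, and $a_i$ takes each nonzero value with probability $q/|\Omega|$ and the value $0$ with probability $1/|\Omega|$. Write
\[
f=\sum_i(\alpha_if_i+\alpha_i'g_i),\qquad g=\sum_i(\beta_if_i+\beta_i'g_i),\qquad v_i=(\alpha_i,\beta_i),\qquad v_i'=(\alpha_i',\beta_i').
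\]
The vectors $v_i,v_i'$ generate $\F_q^2$, because $f$ and $g$ are independent. Nonzero vectors occur for at least two indices, because $W$ is none of the $W_i$. Hence there are two independent vectors with different indices, say $i$ and $l$. It follows that
\[
\delta=\det(v_i+\lambda_iv_i',\ v_l+\lambda_lv_l')
\]
is a nonzero polynomial in $\lambda_i,\lambda_l$, of degree at most one in each variable. So $\delta\ne0$ with probability at least $(1-1/q)^2$. Fix all the variables except $a_i$ and $a_l$, in such a way that $\delta\neq0$. Since
\[
\bar f=\sum_t(\alpha_t+\lambda_t\alpha_t')a_t,\qquad\bar g=\sum_t(\beta_t+\lambda_t\beta_t')a_t,
\]
the map $(a_i,a_l)\mapsto(\bar f,\bar g)$ is a bijection. Thus $(\bar f,\bar g)\in\Omega$ with probability at most $|\Omega|(q/|\Omega|)^2=z$, which proves the claim.

It remains to check that $p_1\le p^{4/7}$ and $p_2\le p^{1/6}$. For $q\ge7$ we have $z\le(q+1)/q^2$, so $p_1\le2/q$ and $p_2\le4/q$, while $p\ge0.9/q$. The two inequalities then follow from $q^3\ge2^7/0.9^4$ and $q^5\ge4^6/0.9$. The other cases are listed below, with $p_1,p_2$ rounded up and the powers of $p$ rounded down.
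\[
\begin{array}{c|cc|cc}
q&p_1&p^{4/7}&p_2&p^{1/6}\\\hline
2&0.834&0.848&0.945&0.953\\
3&0.503&0.510&0.716&0.822\\
4&0.401&0.440&0.586&0.787\\
5&0.334&0.391&0.493&0.760
\end{array}
\]
This concludes the proof.
\end{proof}

\section{Bounds on the Size of Strong Blocking Sets}\label{sec:bounds}

\subsection{Lower Bound}

In a strong blocking set with only slightly more than $qk$ points, no hyperplane can contain many fewer points than the average. We contradict this with Proposition \ref{prop:negative}, after setting aside the points of one rich subspace. Those points are controlled through their rank rather than their number.

\begin{theorem}\label{thm:lower}
If $k>q^2$, then
\[
m(k,q)\ge\left(q-1+\frac{\sqrt q}{250}\right)(k-1).
\]
\end{theorem}

\begin{proof}
For $q\le250000$ this follows from Theorem \ref{thm:known}, so let $q>250000$. Put $d=k-1$ and $\kappa=\sqrt q/250$, and suppose that $\mB$ is a strong blocking set with $|\mB|<(q-1+\kappa)d$. By Theorem \ref{thm:known}, every proper subspace contains at most $\kappa d$ points of $\mB$.

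Choose a proper subspace $U$ of $V$ maximizing $|\mB\cap U|-2\kappa\dim U$. The maximum is nonnegative, so $\dim U\le d/2$. Let $\mB_0=\mB\cap U$ and $\mX=\mB\setminus U$. Then $|\mB_0|\le\kappa d$, and $|\mX|\ge(q-1)d$ by Theorem \ref{thm:known}.

We claim that $\mX$ is $\kappa$-sparse. Let $U'$ be a proper subspace. If $\dim U'>d/2$, then $|\mX\cap U'|\le\kappa d\le2\kappa\dim U'$. Otherwise $U+U'$ is proper, and the choice of $U$ gives
\[
|\mX\cap U'|\le|\mB\cap(U+U')|-|\mB\cap U|\le2\kappa\dim U' .
\]
This proves the claim.

Let $D=(q-1)|\mX|$ and $r=\lfloor d/(1000q)\rfloor$. Since $d\ge q^2$, we have $r\ge250$, and
\[
\frac{0.99\,d}{1000q}\le r\le\frac d{1000q},\qquad(q-1)^2d\le D\le2q^2d,\qquad\frac{3D}r\le6100q^3\le q^4 .
\]
By Proposition \ref{prop:small} with $u=4r$, every nonempty set of at most $q^{4r}$ vertices of $\Gamma(\mX)$ induces a subgraph of average degree at most
\[
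\Delta=2.1\,q^{3/2}\cdot4r\le0.0084\sqrt q\,d .
\]
Both $r$ and $\Delta$ are at most $D/10$, and $\frac12\sqrt{rD}\ge0.0157\sqrt q\,d$. So Proposition \ref{prop:negative} provides a test function $\varphi$ with $|\supp\varphi|\le q^{4r}$ and $R_\mX(\varphi)\le-0.0073\sqrt q\,d$. We apply Lemma \ref{lem:test}(a) to $\mX$ and Lemma \ref{lem:test}(b) to $\mB_0$. Using $\ln q\le0.025\sqrt q$, we obtain
\begin{align*}
\E_\varphi|Z_\mX(f)|&\le\frac{|\mX|}q-0.0073\frac d{\sqrt q},\\
\E_\varphi\rk(Z_{\mB_0}(f))&\le1.45\left(\frac{|\mB_0|}q+4r\ln q\right)\le1.45\frac{|\mB_0|}q+0.0002\frac d{\sqrt q}.
\end{align*}
As $\mB$ is a strong blocking set, $d\le|Z_\mX(f)|+\rk(Z_{\mB_0}(f))$ for every $f\in V^*$, including $f=0$. Taking expectations,
\[
d\le\frac{|\mB|}q+0.45\frac{|\mB_0|}q-0.0071\frac d{\sqrt q}\le d+1.45\frac{\kappa d}q-0.0071\frac d{\sqrt q}=d-0.0013\frac d{\sqrt q},
\]
which is a contradiction.
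\end{proof}

\begin{remark}
We have not optimized the constant $250$, and Theorem \ref{thm:lower} improves on \cite{BDGP,Scotti} only when $q$ is large. Its main consequence is that $\liminf_{k\to\infty}m(k,q)/k-q$ tends to infinity with $q$, at least as fast as a constant times $\sqrt q$.
\end{remark}

\subsection{Existence Results}

We keep the notation $\theta$ and $p$ of Section \ref{sec:lines}. The union bound shows that $N$ random blocks can form a strong blocking set as soon as $Fp^N<1$. At the cost of one line, we can allow $Fp^N$ to be linear in $k$.

\begin{theorem}\label{thm:upper}
If $N$ is a positive integer with
\begin{equation}\label{eq:hyp}
p^N\le\frac k{500}\,q^{3-2k},
\end{equation}
then $m(k,q)\le\theta N+q+1$. In particular, for every $k\geq2$,
\[
m(k,q)\le\begin{cases}
\left\lceil\dfrac{2k-3-\log_2(k/500)}{\log_2(4/3)}\right\rceil+3&\text{if }q=2,\\[4mm]
\left(\left\lceil\dfrac{2k-3-\log_q(k/500)}{\log_q\left(\frac{q^4}{q^3-q+1}\right)}\right\rceil+1\right)\cdot(q+1)&\text{if }q\ge3.
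\end{cases}
\]
\end{theorem}

\begin{proof}
Put $c=1/500$ and $J=8ck$. Take $N$ independent random blocks, and call a flag \emph{bad} if none of them separates it. By \eqref{eq:flags} and \eqref{eq:hyp}, the expected number of bad flags is $Fp^N\le4ck$. So, with probability at least $1/2$, there are at most $J$ bad flags. If $J<1$, the union of the blocks is then a strong blocking set. From now on assume that $J\ge1$, so that $k\ge63$.

Let $\mathcal D$ be the event that there are at most $J$ bad flags, but the sum of their distinct pencils is not direct. When $\mathcal D$ occurs, choose a maximal family of these pencils whose sum is direct. We obtain bad flags $\Phi_1,\ldots,\Phi_j$, with $1\le j\le J$, whose pencils form a direct sum $U$. We also obtain a further bad flag $\Phi$, whose pencil $W$ is different from theirs and meets $U$ nontrivially.

There are at most $F^j/j!$ choices for the set $\{\Phi_1,\ldots,\Phi_j\}$, and its members are all bad with probability $p^{jN}$. Given this set, at most $q^{4j}$ flags have $W\subseteq U$. At most $2q^{k+2j}$ flags have $\dim(W\cap U)=1$, since such a flag can be written as $(\langle f\rangle,\langle f,g\rangle)$ with $f\in U$ or $g\in U$. The blocks are independent, so Proposition \ref{prop:conditional} gives
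\begin{align*}
\Pr[\mathcal D]&\le\sum_{1\le j\le J}\frac{(Fp^N)^j}{j!}\left(2q^{k+2j}p^{4N/7}+q^{4j}p^{N/6}\right)\\
&\le e^{4ck}\left(2q^{k+16ck}p^{4N/7}+q^{32ck}p^{N/6}\right).
\end{align*}
We have $e^{4ck}\le q^{6ck}$ and $ck\le q^{ck}$. From $8ck\ge1$ we also get $2\le q^{8ck}$ and $q^3\le q^{24ck}$. In particular, \eqref{eq:hyp} implies $p^N\le q^{(25c-2)k}=q^{-1.95k}$. Therefore
\[
\Pr[\mathcal D]\le q^{(1.06-\frac47\cdot1.95)k}+q^{(0.076-\frac16\cdot1.95)k}\le2^{-0.054k}+2^{-0.249k}<\frac14 .
\]

Hence, for some choice of the blocks, the distinct pencils of the bad flags are in direct sum. By Lemma \ref{lem:repair}, a single line separates all the bad flags. The union of this line and of the blocks is a strong blocking set with at most $\theta N+q+1$ points. The last statement follows from \eqref{eq:p}, by taking the smallest $N$ which satisfies \eqref{eq:hyp}.
\end{proof}

\begin{remark}
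For $q\ge3$ we have $1<\log_q(1/p)<1.08$. Thus Theorem \ref{thm:upper} is strictly better than \eqref{eq:old} for all $q\ge3$ and $k\ge500$. It saves
\[
\frac{\log_qk}{\log_q(1/p)}+O(1)
\]
lines, and it requires no assumption on the parity of $k$. For $q=2$, it saves $\log_{4/3}k+O(1)$ points with respect to the bound $(2k-1)/\log_2(4/3)$; see \cite{HN}. The result is meant for $k$ large compared with $q$. When $q\ge2k-3$, the construction of Fancsali and Sziklai \cite{FS} already uses only $2k-3$ lines.
\end{remark}

\subsection{Trifferent and Intersecting Codes}

A ternary code is \textbf{trifferent} if any three distinct codewords take three different values in some coordinate. A binary linear code is \textbf{intersecting} if the supports of any two nonzero codewords meet. For linear codes, both properties are equivalent to minimality \cite{BDGP,CL}.

\begin{corollary}\label{cor:codes}
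There is a constant $c_0>0$ such that, for all large $n$, there exist
\begin{itemize}
\item[(a)] a linear trifferent code of length $n$ with at least $c_0\sqrt n\,(9/5)^{n/4}$ codewords;
\item[(b)] a binary linear intersecting code of length $n$ with at least $c_0\sqrt n\,(4/3)^{n/2}$ codewords.
\end{itemize}
\end{corollary}

\begin{proof}
Let $q\in\{2,3\}$ and $N=\lfloor(n-q-1)/\theta\rfloor$, and let $k$ be the largest integer satisfying \eqref{eq:hyp}. Then $k=\Theta(n)$. By Theorem \ref{thm:upper}, after repeating some coordinates if necessary, there is a minimal code of length $n$ with $q^k$ codewords. The maximality of $k$ gives $q^{2k}>q(k+1)p^{-N}/500$. To conclude, note that $p^{-1/(2\theta)}$ equals $(9/5)^{1/4}$ for $q=3$ and $(4/3)^{1/2}$ for $q=2$.
\end{proof}

\begin{remark}
The previous bound for linear trifferent codes was $\frac13(9/5)^{n/4}$; see \cite{BDGP}. Without linearity, the factor $\sqrt n$ was gained by Han, Sun and Ge \cite{HSG}, and the base of the exponential has since been increased; see \cite{BKh,YZ2}. We do not know whether the base can be increased for linear codes. This would amount to lowering the coefficient of $k$ in Theorem \ref{thm:upper} for $q=3$.
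\end{remark}

\end{document}
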